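# A short proof of Schrittesser's theorem on definable maximal discrete sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schrittesser proved that after any countable support iteration of Sacks forcing over $L$, every $\Sigma^1_1$ binary relation has a $\Delta^1_2$ maximal discrete set. We give a short, self-contained proof based on a single fusion construction. It needs no topological representation of the iteration, no auxiliary partition theorem and no $\Sigma^1_3$ absoluteness. An elementary rank argument extends the proof to Schilhan's generalization to hypergraphs.

## 1. Introduction

Let $R$ be a binary relation on $X$. A subset of $X$ is *$R$-discrete* if no two distinct elements of it are $R$-related. We prove the main theorem of [9] (Theorems 1.4 and 5.1 there).

**Theorem 1 (Schrittesser).** *Let $a$ be a real and let $R$ be a $\Sigma^1_1(a)$ binary relation on an effectively presented Polish space $X$. There are a $\Sigma^1_2(a)$ formula and a $\Pi^1_2(a)$ formula with the following property. In $L[a]$, and in every extension of $L[a]$ by a countable support iteration of Sacks forcing of any length, the two formulas are equivalent and define a maximal $R$-discrete set.*

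### Previous results

Budinas [2] treated equivalence relations, and Kanovei [4] gave a short proof of his result. Schrittesser and Törnquist [10] treated arbitrary $\Sigma^1_1$ relations after adding one Sacks or Miller real. I know of two proofs for arbitrary relations and iterations.

* Schrittesser [9] represents a dense set of conditions by compact spaces and proves continuous reading of names on them. He then proves a polarized Mycielski theorem and, by a second fusion, a Galvin theorem for the iteration. A $\Sigma^1_3$ absoluteness theorem reduces long iterations to length $\omega_1$.
* Schilhan [7] proves the strongest known version, which covers hypergraphs, splitting forcing and finite products. He uses a topological representation by "good master conditions", a combinatorial main lemma on mutually Cohen generic points of $(2^\omega)^\alpha$, and a further construction of conditions consisting of such points. See [8] for a summary.

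### What is new

The contribution is the proof. We build one binary tree of ordinary conditions from a countable model. Any two of its branches are generic for two copies of the iteration amalgamated over an initial segment. This tree does three jobs that were previously done separately.

1. It reads a given name continuously.
2. By the forcing theorem, every edge between two branches is witnessed at a finite level. This replaces the partition theorems.
3. An elementary embedding carries it into an iteration of any length. This replaces the transfer of conditions between supports and the $\Sigma^1_3$ absoluteness.

Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, gives a new proof of Schilhan's hypergraph theorem for Sacks iterations. We do not reprove the Galvin theorem of [9], or the results of [7] on other forcings.

Several ideas are borrowed. Fusion for the iteration goes back to Baumgartner and Laver [1], and our indexing follows Kanovei's splitting systems [4]. The outline of the final recursion is that of [9, 10]. Choosing the least coordinate that carries an edge, and freezing the coordinates from there on, is from [9]. Mutual genericity over a countable model is used, for Cohen forcing, in [7]. No result of these papers is assumed.

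### Background

Let $\mathsf{ZFC}^-$ be $\mathsf{ZFC}$ without Power Set, formulated with Collection. A *countable model* is a countable transitive model of $\mathsf{ZFC}^-$, and $\mathrm{HC}$ is the set of hereditarily countable sets. Besides the basic theory of forcing, we use these textbook facts [3, 6].

* **(F1)** $\Sigma^1_1$ statements are absolute for transitive models of $\mathsf{ZFC}^-$ (Mostowski). $\Sigma^1_2$ and $\Pi^1_2$ statements with parameters in $L[a]$ are absolute between $L[a]$ and its generic extensions (Shoenfield).
* **(F2)** The set of reals in $L[a]$ is $\Sigma^1_2(a)$. In $L[a]$ there is an enumeration $\langle c_\alpha:\alpha<\omega_1\rangle$ of $\mathrm{HC}$ that is $\Sigma_1(a)$ over $\mathrm{HC}$. Functions defined by $\Sigma_1(a)$ recursion over $\mathrm{HC}$ are $\Sigma_1(a)$. Sets of reals that are $\Sigma_1(a)$ over $\mathrm{HC}$ are $\Sigma^1_2(a)$.
* **(F3)** There is a recursive surjection $\pi:\omega^\omega\to X$.

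Call $\{x,y\}\subseteq\omega^\omega$ an *edge* if $\pi(x)$ and $\pi(y)$ are distinct and $R$-related in some order. This is a $\Sigma^1_1(a)$ condition. A set $B\subseteq\omega^\omega$ is *dependent* if it contains an edge, and *independent* otherwise. It *dominates* $x$ if $x\in B$ or $B\cup\{x\}$ is dependent.

If $A$ is independent and dominates every point, then $\pi[A]$ is maximal $R$-discrete. If $A$ is also $\Sigma^1_2(a)$, then so are $\pi[A]$ and its complement, because
$$y\notin\pi[A]\iff \pi[A]\cup\{y\}\text{ is not $R$-discrete}.$$
So it suffices to find one $\Sigma^1_2(a)$ formula that defines such an $A$ in all the models of Theorem 1.

## 2. Schemes

Let $P=P_\lambda$ be the countable support iteration of Sacks forcing of length $\lambda>0$. A condition $p$ assigns to each $\xi<\lambda$ a $P_\xi$-name $p(\xi)$ for a perfect subtree of $2^{<\omega}$. Outside a countable set, the *support* of $p$, this is the canonical name for $2^{<\omega}$. We have $q\le p$ if $q{\restriction}\xi\Vdash q(\xi)\subseteq p(\xi)$ for all $\xi$.

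Write $[T]$ for the set of branches of a tree $T$. For a generic $G$, write $G_\xi$ for its restriction to $P_\xi$ and $z_\xi$ for the $\xi$-th Sacks real. When working in an extension, we identify names with their values. For $\xi\le\lambda$,
$$p{\restriction}\xi\in G_\xi\iff z_\eta\in[p(\eta)]\text{ for all }\eta<\xi. \tag{1}$$
For the nontrivial direction, take $r\in G_\xi$ forcing the right side. If an extension of some $r{\restriction}\eta$ forced a node into $r(\eta)\setminus p(\eta)$, we could extend $r$ to send $z_\eta$ through that node and out of $p(\eta)$. Hence $r\le p{\restriction}\xi$.

A *labelling* is a map $\ell:\omega\to\lambda$ that takes each of its values infinitely often. For $s,t\in2^n$, where $n\le\omega$, put
$$\Delta(s,t)=\min\{\ell(k):s(k)\ne t(k)\},\qquad \Delta(s,s)=\lambda .$$
For $\eta<\lambda$, the relation $\Delta(s,t)>\eta$ says that $s$ and $t$ agree at all positions with label at most $\eta$. In particular, it is an equivalence relation.

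A family of conditions $\langle p_s:s\in2^n\rangle$ is *coherent* if for all $s\ne t$, with $\xi=\Delta(s,t)$:

* **(C1)** $p_s{\restriction}\xi=p_t{\restriction}\xi$;
* **(C2)** $p_s{\restriction}\xi\Vdash[p_s(\xi)]\cap[p_t(\xi)]=\emptyset$.

If we strengthen the conditions and keep (C1), then (C2) is inherited.

A *scheme* is a labelling $\ell$ together with a family $\langle p_s:s\in2^{<\omega}\rangle$ such that every level is coherent, $p_t\le p_s$ whenever $s\subseteq t$, and all supports lie in $\operatorname{ran}\ell$. The letters $u,v$ always denote elements of $2^\omega$.

**Lemma 2.** *For every scheme and every $s\in2^{<\omega}$, some condition $q$ forces that there is $u\supseteq s$ with $p_{u\restriction n}\in G$ for all $n$.*

*Proof.* For $\xi\le\lambda$, define in $V[G_\xi]$ the tree
$$S_\xi=\{t\in2^{<\omega}: t\text{ is comparable with }s\text{ and }p_t{\restriction}\xi\in G_\xi\}.$$
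Suppose that $\xi\in\operatorname{ran}\ell$ and $S_\xi$ is infinite. We claim that, in $V[G_\xi]$, the closed set
$$Z_\xi=\bigcap_n\ \bigcup_{t\in S_\xi\cap2^n}[p_t(\xi)]$$
is uncountable. Take a branch of $S_\xi$ and change it arbitrarily at the positions $k\ge|s|$ with label $\xi$. By (C1), each of the continuum many resulting sequences $u$ is a branch of $S_\xi$. The corresponding sets $\bigcap_n[p_{u\restriction n}(\xi)]\subseteq Z_\xi$ are nonempty by compactness and pairwise disjoint by (C2). This proves the claim.

For $\xi\in\operatorname{ran}\ell$, let $q(\xi)$ name a perfect tree such that $[q(\xi)]\subseteq Z_\xi$ whenever $S_\xi$ is infinite. Let $q$ be trivial elsewhere.

Let $G\ni q$ be generic. We show by induction that every level of every $S_\xi$ is nonempty. This is clear for $\xi=0$. By (1),
$$S_{\xi+1}=\{t\in S_\xi:z_\xi\in[p_t(\xi)]\}.$$
This equals $S_\xi$ if $\xi\notin\operatorname{ran}\ell$. Otherwise it meets every level, by the choice of $q(\xi)$. At a limit $\xi$, (1) gives $S_\xi=\bigcap_{\eta<\xi}S_\eta$, and a decreasing intersection of nonempty finite sets is nonempty.

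By König's lemma $S_\lambda$ has a branch $u$, which is as required. ∎

## 3. Generic schemes

A *task* is a tuple $(M,P,p,\dot x)$, where $M$ is a countable model satisfying: "$P$ is a countable support Sacks iteration of some length $\lambda>0$, $p\in P$, and $\dot x$ is a $P$-name for an element of $\omega^\omega$." Schemes in such a $P$ are defined using the forcing relation of $M$. The labelling and the whole family need not belong to $M$.

Fix a task and a countable model $N\ni M$. For $\xi\le\lambda$ let
$$Q_\xi=\{(r,r')\in P\times P: r{\restriction}\xi=r'{\restriction}\xi\},$$
ordered coordinatewise. This forcing belongs to $N$. Call a scheme *$N$-generic* if, for every $\xi\le\lambda$ and every dense open $D\subseteq Q_\xi$ in $N$, the following holds for all large $n$:
$$(p_s,p_t)\in D\quad\text{whenever } s,t\in2^n\text{ and }\Delta(s,t)=\xi .$$
The case $s=t$, $\xi=\lambda$ is included.

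**Lemma 3.** *There is an $N$-generic scheme with $p_\emptyset=p$ and $\operatorname{ran}\ell=\lambda$.*

*Proof.* As $\lambda$ is countable, we can fix a labelling onto $\lambda$. We use two operations on a coherent family $\langle p_s:s\in2^n\rangle$.

*Splitting.* Let $\xi=\ell(n)$. For each name $\tau$ among the $p_s(\xi)$, choose in $M$ names $\tau^0,\tau^1$ for two perfect subtrees of $\tau$ with no common branch. Obtain $p_{s^\frown i}$ from $p_s$ by replacing $\tau=p_s(\xi)$ with $\tau^i$.

The new family satisfies (C1), since the new bit has label $\xi$ and affects only coordinate $\xi$. For (C2), consider distinct $s^\frown i$ and $t^\frown i'$. If their $\Delta$ equals $\Delta(s,t)$, then (C2) is inherited. Otherwise it equals $\xi<\Delta(s,t)$ and $i\neq i'$. Then the two names at $\xi$ are $\tau^0$ and $\tau^1$ for the same $\tau$.

*Shrinking.* Let $\emptyset\ne I\subseteq2^n$, and let conditions $r_s\le p_s$, for $s\in I$, satisfy (C1) among themselves. For $t\in2^n$ put
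$$p'_t(\eta)=\begin{cases}r_s(\eta)&\text{if } s\in I\text{ and }\Delta(s,t)>\eta,\\ p_t(\eta)&\text{if there is no such }s.\end{cases}$$
By (C1) for the two given families, this is well defined and depends only on the class of $t$ under the relation $\Delta>\eta$. So the new family satisfies (C1), and $p'_s=r_s$ for $s\in I$.

Choose $s\in I$ maximizing $\delta=\Delta(s,t)$. Then $p'_t$ is $r_s{\restriction}\delta$ followed by $p_t{\restriction}[\delta,\lambda)$. Since $r_s{\restriction}\delta\le p_s{\restriction}\delta=p_t{\restriction}\delta$, it is a condition below $p_t$. Hence the new family is coherent.

Shrinking with $I=\{s,t\}$ moves $(p_s,p_t)$ into any given dense open subset of $Q_{\Delta(s,t)}$, and further shrinking keeps it there. Now enumerate the countably many pairs $(\xi,D)$ in the definition of genericity, and start with $p_\emptyset=p$. To obtain level $n\geq1$, split level $n-1$, and then shrink finitely many times to meet the first $n$ requirements. ∎

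For an $N$-generic scheme, define
$$f(u)(m)=k\iff\text{some }p_{u\restriction n}\text{ forces in $M$ that }\dot x(m)=k .$$
The pairs $(r,r)$ such that $r$ decides $\dot x(m)$ form a dense open subset of $Q_\lambda$ in $N$. So $f:2^\omega\to\omega^\omega$ is total and continuous.

## 4. Handling one task

**Lemma 4.** *Let $A=\bigcup_{\beta<\alpha}[T_\beta]$ be independent, where $\alpha<\omega_1$ and the $T_\beta$ are trees on $\omega$. Suppose that $N$ also contains $a$ and $\langle T_\beta:\beta<\alpha\rangle$, and let $f$ come from an $N$-generic scheme. Then there are a compact $C\subseteq2^\omega$ and $s\in2^{<\omega}$ such that $A\cup f[C]$ is independent and dominates $f(u)$ for every $u\supseteq s$.*

*Proof.* For each $\xi$, let $\dot x_0\in N$ be the $Q_\xi$-name for the set of pairs $(m,k)$ such that the left coordinate of some condition in the generic filter forces $\dot x(m)=k$ in $M$. Define $\dot x_1$ likewise from the right coordinate.

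Call $(s,t)\in2^n\times2^n$ *linked* if $(p_s,p_t)$ forces over $N$, in $Q_{\Delta(s,t)}$, that
$$\dot x_0,\dot x_1\in\omega^\omega\text{ and }A\cup\{\dot x_0,\dot x_1\}\text{ is dependent}.$$
Here $A$ is interpreted from the trees $T_\beta$. We claim that for all $u,v$, equal or not,
$$\begin{gathered}A\cup\{f(u),f(v)\}\text{ is dependent}\iff\\ \text{for some }n,\ (u{\restriction}n,v{\restriction}n)\text{ is linked and }\Delta(u{\restriction}n,v{\restriction}n)=\Delta(u,v).\end{gathered}\tag{2}$$

Let $\xi=\Delta(u,v)$. For all large $n$ we have $\Delta(u{\restriction}n,v{\restriction}n)=\xi$. The corresponding pairs $(p_{u\restriction n},p_{v\restriction n})$ therefore generate an $N$-generic filter $h\subseteq Q_\xi$. It interprets $\dot x_0,\dot x_1$ as $f(u),f(v)$. The left side of (2) is a disjunction of $\Sigma^1_1$ statements, each about $a,f(u),f(v)$ and finitely many $T_\beta$. By (F1), it is true exactly when it holds in $N[h]$. The forcing theorem now gives (2).

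*Case 1: no pair is linked.* Take $C=2^\omega$ and $s=\emptyset$. By (2), $A\cup f[C]$ is independent, and it contains every $f(u)$.

*Case 2: some pair $(s,s)$ is linked.* Take this $s$ and $C=\emptyset$. By (2), $A$ dominates $f(u)$ for all $u\supseteq s$.

*Case 3: otherwise.* Choose a linked pair $(s,t)$ with $\xi=\Delta(s,t)$ least. For $u\supseteq s$, let $t^u\in2^\omega$ extend $t$ as follows: for $k\geq|t|$,
$$t^u(k)=\begin{cases}u(k)&\text{if }\ell(k)<\Delta(s,t),\\0&\text{otherwise.}\end{cases}\tag{3}$$
The set $C=\{t^u:u\supseteq s\}$ is compact. Any two of its elements are equal or have $\Delta<\xi$. No linked pair is of either kind, so $A\cup f[C]$ is independent by (2).

For $u\supseteq s$ we have $\Delta(u,t^u)=\Delta(s,t)$. By (2), $A\cup\{f(u),f(t^u)\}$ is dependent. So $A\cup f[C]$ dominates $f(u)$. ∎

## 5. Proof of Theorem 1

**Construction.** Work in $L[a]$. Given a task and a countable sequence of trees, a *record* is a tuple listing the choices made above:

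* a countable model $N$ containing $a$, the task and the sequence;
* an $N$-generic scheme as in Lemma 3;
* a pair $(s,t)$ chosen as in the applicable case of Lemma 4, with $t=s$ in Cases 1 and 2.

Records exist by Lemma 3, and they belong to $\mathrm{HC}$. A record determines $C$, $f$ and the tree $T$ of finite initial segments of elements of $f[C]$. Since $f[C]$ is compact, $[T]=f[C]$.

Define trees $T_\alpha$, for $\alpha<\omega_1$, by recursion along the enumeration in (F2). If $c_\alpha$ is not a task, let $T_\alpha=\emptyset$. Otherwise take the first record for $c_\alpha$ and $\langle T_\beta:\beta<\alpha\rangle$, and let $T_\alpha$ be its tree. In $L[a]$ and in its extensions, put
$$A_\alpha=\bigcup_{\beta<\alpha}[T_\beta],\qquad A=\bigcup_{\beta<\omega_1^{L[a]}}[T_\beta].$$

**Definability.** Being a record is $\Delta_1(a)$ over $\mathrm{HC}$. Indeed, the definitions of "$N$-generic scheme" and "linked", and the choice of $(s,t)$, use only satisfaction in $M$ and $N$ and quantifiers over $N$, integers and finite strings. Being a task is $\Delta_1$ for the same reason.

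The tree $T$ is also $\Delta_1$ in the record. It consists of the $\sigma\in\omega^{<\omega}$ such that $p_w$ forces $\sigma\subseteq\dot x$ in $M$, for some string $w$ in the explicitly given tree of $C$.

Thus the recursion is $\Sigma_1(a)$. By (F2), some $\Sigma^1_2(a)$ formula $\varphi$ defines $\{T_\alpha:\alpha<\omega_1\}$ in $L[a]$. By (F1), the $\Sigma^1_2(a)$ formula
$$\exists T\,\bigl(T\in L[a]\wedge\varphi(T)\wedge x\in[T]\bigr)$$
defines $A$ in $L[a]$ and in all its generic extensions.

**Independence.** By Lemma 4 and induction, each $A_\alpha$ is independent in $L[a]$. This is a $\Pi^1_1$ statement about $a$ and a code for $\langle T_\beta:\beta<\alpha\rangle$, so it persists to extensions. As edges are finite, $A$ is independent in all these models.

**Maximality.** Let $P\in L[a]$ be the Sacks iteration of any length $\lambda>0$. Suppose that $\dot x$ names an element of $\omega^\omega$ and that $p$ forces that $A$ does not dominate $\dot x$.

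In $L[a]$, take a large regular $\theta$ and collapse a countable elementary submodel of $H(\theta)$ containing $P,p,\dot x$. This gives a task $c_\alpha=(M,\bar P,\bar p,\bar x)$ and an elementary map $j:M\to H(\theta)$ sending $\bar P,\bar p,\bar x$ to $P,p,\dot x$.

Let $\ell$, $\langle p_w:w\in2^{<\omega}\rangle$, $s$ and $f$ come from the record used at stage $\alpha$. By Lemma 4,
$$A_{\alpha+1}\text{ dominates }f(u)\text{ for every }u\supseteq s. \tag{4}$$
This is $\Pi^1_2$ in a real of $L[a]$, so it holds in every generic extension.

The conditions $j(p_w)$, with labelling $j\circ\ell$, form a scheme in $P$. Coherence and the order relations are preserved by elementarity. The support of $p_w$ is countable in $M$, so the support of $j(p_w)$ is its pointwise image, which lies in $\operatorname{ran}(j\circ\ell)$.

Apply Lemma 2 to this scheme and $s$, and let $G$ be a generic filter containing the resulting $q$. In $L[a][G]$ there is $u\supseteq s$ with $j(p_{u\restriction n})\in G$ for all $n$. In particular $p=j(p_\emptyset)\in G$. By elementarity and the definition of $f$, we have $\dot x^G=f(u)$. By (4), $A$ dominates $\dot x^G$, contradicting the choice of $p$.

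Finally, each $x\in\omega^\omega\cap L[a]$ is dominated by some $A_\alpha$ in a Sacks extension. This $\Sigma^1_1$ statement also holds in $L[a]$. So $A$ is maximal there too. ∎

## 6. Hypergraphs

A *$\Sigma^1_1(a)$ hypergraph* on $X$ is a family $H$ of finite nonempty subsets of $X$ whose enumerations form a $\Sigma^1_1(a)$ subset of $X^{<\omega}$. A set is *$H$-discrete* if no member of $H$ is a subset of it.

**Theorem 5 (cf. Schilhan [7]).** *Theorem 1 holds for $\Sigma^1_1(a)$ hypergraphs.*

Now call a finite $e\subseteq\omega^\omega$ an edge if $\pi[e]\in H$. The size of edges mattered only in Lemma 4. We reprove that lemma for schemes that are generic for all finite tuples.

**Tuples.** For $k\geq1$ and $d:k\times k\to\lambda+1$, let
$$Q_d=\{(r_i)_{i<k}\in P^k: r_i{\restriction}d(i,i')=r_{i'}{\restriction}d(i,i')\text{ for all }i,i'<k\}.$$
Strengthen $N$-genericity as follows. For each dense open $D\subseteq Q_d$ in $N$ and all large $n$, require $(p_{s_i})_{i<k}\in D$ whenever the strings $s_i\in2^n$ have matrix of $\Delta$-values $d$. There are countably many pairs $(d,D)$, and shrinking was proved for arbitrary $I$. So the proof of Lemma 3 produces such a scheme.

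Call a nonempty $e\subseteq2^n$ *linked* if, for some enumeration $(s_i)_{i<k}$ of $e$ with matrix $d$, the condition $(p_{s_i})_{i<k}$ forces over $N$, in $Q_d$, that $A\cup\{\dot x_0,\dots,\dot x_{k-1}\}$ is a dependent subset of $\omega^\omega$. The proof of (2) gives, for finite nonempty $b\subseteq2^\omega$:
$$\begin{gathered}A\cup f[b]\text{ is dependent}\iff\\ \text{for some }n,\ u\mapsto u{\restriction}n\text{ preserves $\Delta$ on $b$ and maps $b$ onto a linked set.}\end{gathered}\tag{5}$$

**A rank.** We need a substitute for "least $\xi$". The one below is suggested by the hydra game [5]: it decreases when a suitable point is removed, even if the rest is then copied many times at lower coordinates.

Let $e\subseteq2^n$ be finite and nonempty, where $n\le\omega$. Its *$\xi$-classes* are its classes under the equivalence relation $\Delta\ge\xi$. Singletons have rank $\rho(e)=0$. Otherwise let $\xi$ be the least value of $\Delta$ on $e$. Let $\mu$ be the largest rank of a $(\xi+1)$-class, and let $m$ be the number of such classes of rank $\mu$. Put
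$$\rho(e)=\mu+\omega^\xi\cdot(m-1).$$
This formula also holds, trivially, for smaller $\xi$. Bijections preserving $\Delta$ preserve rank. Two further facts follow by induction on $|e|$.

* **(a)** If $\Delta\ge\xi$ throughout $e$, then $\rho(e)$ is a multiple of $\omega^\xi$, that is, of the form $\omega^\xi\cdot\beta$.
* **(b)** If $\gamma$ is a multiple of $\omega^\xi$ and all $\xi$-classes of $e$ have rank below $\gamma$, then $\rho(e)<\gamma$.

For (b), note that $\mu<\gamma$ and $\eta<\xi$ imply $\mu+\omega^\eta\cdot m<\gamma$ for finite $m$.

For $s,t\in e\subseteq2^n$ with $n$ finite, and $u\supseteq s$, define $t^u$ by (3). Then $s^u=u$. The map $t\mapsto t^u$ preserves $\Delta$, because when $\ell(k)<\Delta(t,t')$ the same clause of (3) applies to $t$ and $t'$. In particular $\Delta(t^u,u)=\Delta(t,s)$.

**Lemma 6.** *Let $n$ be finite and let $e\subseteq2^n$ have at least two elements. There is $s\in e$ such that $\rho(b)<\rho(e)$ whenever*
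$$b=\{t^u:t\in e\setminus\{s\},\ u\in U\}$$
*for a finite nonempty set $U\subseteq2^\omega$ of extensions of $s$.*

*Proof.* Use induction on $|e|$. Let $\xi,\mu,m$ be as in the definition of $\rho(e)$, and let $e_0$ be a $(\xi+1)$-class of rank $\mu$. Let $s$ be its only element if it is a singleton. Otherwise let $s\in e_0$ be given by induction.

Since $\Delta(t^u,u)\ge\xi$, the $\xi$-classes of $b$ are the sets of the same form arising from the $\xi$-classes of $U$. By (a) and (b), we may therefore assume that $\Delta\ge\xi$ throughout $U$.

For $t\notin e_0$, the point $t^u$ now does not depend on $u\in U$. So each $(\xi+1)$-class of $e$ other than $e_0$ yields exactly one $(\xi+1)$-class of $b$, of the same rank. The remaining $(\xi+1)$-classes of $b$, if any, are the sets
$$\{t^u:t\in e_0\setminus\{s\},\ u\in U'\},$$
where $U'$ is a $(\xi+1)$-class of $U$. These have rank below $\mu$ by induction.

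Thus all $(\xi+1)$-classes of $b$ have rank at most $\mu$, and exactly $m-1$ have rank $\mu$. If $m>1$, then $\rho(b)=\mu+\omega^\xi\cdot(m-2)<\rho(e)$. If $m=1$, then (a) and (b), applied at $\xi+1$, give $\rho(b)<\mu=\rho(e)$. ∎

*Proof of Theorem 5.* We prove the conclusion of Lemma 4. If no set is linked, take $C=2^\omega$ and $s=\emptyset$, and apply (5). If some singleton $\{s\}$ is linked, take $C=\emptyset$.

Otherwise choose a linked $e$ of least rank, take $s$ from Lemma 6, and let
$$C=\{t^u:t\in e\setminus\{s\},\ u\supseteq s\}.$$
This set is compact. If $A\cup f[C]$ were dependent, then $A\cup f[b]$ would be dependent for some $b$ as in Lemma 6. By (5) there would be a linked set of rank $\rho(b)<\rho(e)$, a contradiction. For $u\supseteq s$, applying (5) to $\{t^u:t\in e\}\subseteq C\cup\{u\}$ shows that $A\cup f[C]$ dominates $f(u)$.

The rank is defined by an absolute recursion, so the choice of $(e,s)$ is again $\Delta_1(a)$. Section 5 now applies, with $(e,s)$ in place of $(s,t)$ in a record, and $e=\emptyset$ when no set is linked. ∎
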